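# Weierstrass points of small effective weight via rational nodal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pflueger proved that the locus of pointed curves with Weierstrass semigroup $S$ has codimension at most the effective weight of $S$. He also proved that some component attains this bound when the effective weight is at most $g-2$, or at most $g-1$ in characteristic zero. We give a short proof of both results, using polynomial interpolation and Krull's height theorem. It needs neither limit linear series nor Komeda's theorem, and it reaches $g-1$ in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field of any characteristic, and let $S\subset\mathbb N$ be a numerical semigroup with $g\ge1$ gaps. Let $\mathcal M^S_{g,1}\subset\mathcal M_{g,1}$ be the locus of smooth pointed curves with Weierstrass semigroup $S$. The *effective weight* $\operatorname{ewt}(S)$ is the number of pairs $a<b$ in which $a$ is a generator of $S$ and $b$ is a gap. "Generator" always means minimal generator.

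**Theorem.**

**(a)** *Every irreducible component of $\mathcal M^S_{g,1}$ has dimension at least $3g-2-\operatorname{ewt}(S)$.*

**(b)** *If $\operatorname{ewt}(S)\le g-1$, then $\mathcal M^S_{g,1}$ is nonempty and has a component of dimension exactly $3g-2-\operatorname{ewt}(S)$.*

**Previous results.** Eisenbud and Harris [EH87] proved (b) in characteristic zero for primitive semigroups of weight at most $g-2$, and Komeda [Ko] extended this to weight $g-1$. Pflueger [P1, Theorems 1.2 and 1.3] introduced the effective weight and proved (a). He proved (b) for $\operatorname{ewt}(S)\le g-2$ in every characteristic, and for $\operatorname{ewt}(S)=g-1$ in characteristic zero. In characteristic zero, (a) was later sharpened in [CFSV] using deformations of monomial curves.

Pflueger's is the only proof of (b) in this generality that I know. It uses the regeneration theorem for limit linear series, a study of linear series on elliptic curves with torsion points, and a case analysis to choose each inductive step. The induction fails for the semigroups
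$$\{0,\ m,\ m+1,\ 2m,\ 2m+1,\ 2m+2,\dots\},\qquad m\ge4,\tag{1}$$
for which it relies on Komeda's separate theorem (see also [CK]).

**What is new.** The proof below constructs a rational curve with $g$ nodes and semigroup $S$ by linear algebra, and then smooths it once. It uses no moduli spaces of linear series and has no exceptional family. It also explains the bound $g-1$: this is exactly the condition for a certain graph to fit on the roots of a polynomial of degree $\min(S\setminus\{0\})$.

The case $\operatorname{ewt}(S)=g-1$ in positive characteristic appears to be new. Whether Komeda's results extend to positive characteristic is left open in [P2, §1.6].

**Borrowed ideas.** Smoothing by a dimension count is the principle behind [EH86]. Degeneration to rational nodal curves goes back to Castelnuovo, and Weierstrass points on such curves were studied by Lax [L]. Three ideas come from [P1]: imposing conditions only on generators, the count in Lemma 4, and the combinatorial shift in §5, which is inverse to one of Pflueger's "slides". No result of these papers is assumed.

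**Conventions and standard facts.** Varieties may be reducible, points are closed, and loci have their reduced structure. We use Krull's height theorem, semicontinuity of fibre dimension, cohomology and base change, and the following facts from [DM, Kn].

The stack $\overline{\mathcal M}_{g,1}$ is smooth of dimension $3g-2$, and dimensions of loci in the moduli space can be computed on its étale charts. Near an irreducible pointed curve with $g$ nodes, there is a chart $B$ with functions $s_1,\dots,s_g$ such that:

- all curves over $B$ are irreducible, and those with $s_1\cdots s_g\neq0$ are smooth;
- the locus $\{s_1=\dots=s_g=0\}$ of $g$-nodal curves is identified étale locally, by normalization, with $M_{0,2g+1}$.

## 2. Pivots, and the proof of (a)

Let $M$ be a matrix with $g$ rows, whose columns $M_j$ are indexed by a set $I$ of positive integers. Call $j$ a *pivot* if $M_j$ is not in the span of the earlier columns.

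Let $G\subset I$ have $g$ elements. Whether the pivot set equals $G$ depends only on the columns with $j\le\max G$. An *inversion* of $G$ in $I$ is a pair $a<b$ with $a\in I\setminus G$ and $b\in G$.

**Lemma 1.** *Suppose the entries of $M$ are regular functions on a variety. On the open set where the columns $M_b$ ($b\in G$) are independent, write $M_a=\sum_{b\in G}\varphi_{ab}M_b$. The locus with pivot set $G$ is cut out in this open set by the equations $\varphi_{ab}=0$, one for each inversion $(a,b)$.*

*Proof.* If the pivot set is $G$, each other column is a combination of earlier pivot columns, so the equations hold. Conversely, if they hold, then no $a\notin G$ is a pivot. The rank is $g$, so the pivot set is $G$. ∎

For a smooth point $p$ of an integral projective curve $C$, let $S(C,p)$ be the semigroup of pole orders at $p$ of nonzero regular functions on $C\setminus\{p\}$.

**Lemma 2.** *Let $\pi:\mathcal C\to B$ be a flat projective family of integral curves of arithmetic genus $g$ over a variety, with a section $p$ through smooth points. The locus $B^S$ where the semigroup equals $S$ is cut out, near each of its points, by $\operatorname{ewt}(S)$ equations.*

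*Proof.* The sheaf $R^1\pi_*\mathcal O$ is a vector bundle of rank $g$ with fibres $H^1(C,\mathcal O_C)$. After shrinking $B$, trivialize it and choose a local equation $\theta$ for the section. The principal part $\theta^{-j}$ defines a section $M_j$ of $R^1\pi_*\mathcal O$, through the connecting map of
$$0\to\mathcal O\to\mathcal O(jp)\to\mathcal O(jp)/\mathcal O\to0.$$
On a fibre, a principal part at $p$ comes from a regular function on $C\setminus\{p\}$ exactly when its class in $H^1(\mathcal O_C)$ vanishes. Hence the gaps of $S(C,p)$ are the pivots of $(M_1,M_2,\dots)$. There are $g$ of them, because $H^1(\mathcal O_C(jp))=0$ for large $j$.

Take $G=\mathbb N\setminus S$ in Lemma 1, and keep only the $\operatorname{ewt}(S)$ equations $\varphi_{ab}=0$ in which $a$ is a generator. They hold on $B^S$. Conversely, where they hold, no generator of $S$ is a pivot, so $S\subset S(C,p)$. Both semigroups have $g$ gaps, so they are equal. ∎

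Part (a) follows from Lemma 2 and Krull's theorem, applied to charts of $\mathcal M_{g,1}$.

Every deformation in the proof of (b) comes from the next lemma.

**Lemma 3.** *Let $Y$ be a variety of pure dimension $N$, and let $Z\subset Y$ be cut out near $\eta\in Z$ by $w$ equations. Let $s=(s_1,\dots,s_r)$ be regular functions vanishing at $\eta$, with*
$$\dim_\eta\big(Z\cap\{s=0\}\big)\le N-w-r.$$
*Then every neighbourhood of $\eta$ contains a point $\eta'\in Z$ at which no $s_i$ vanishes and*
$$\dim_{\eta'}Z=N-w,\qquad \dim_{\eta'}\big(Z\cap\{s=s(\eta')\}\big)=N-w-r.$$

*Proof.* Let $Z'$ be a component of $Z$ through $\eta$. By Krull's theorem,
$$N-w-r\ \le\ \dim Z'-r\ \le\ \dim_\eta\big(Z'\cap\{s=0\}\big)\ \le\ N-w-r.$$
Thus $\dim Z'=N-w$. No $s_i$ vanishes identically on $Z'$, since otherwise the middle inequality would be strict. By semicontinuity of fibre dimension, a general point of $Z'$ has the required properties. ∎

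## 3. Reduction of (b) to a statement about polynomials

Assume from now on that $\operatorname{ewt}(S)\le g-1$. Let $m\ge2$ be the least positive element of $S$, and let $J$ be the set of positive integers not divisible by $m$. For a finite set $G\subset J$, let $w(G)$ be its number of inversions in $J$.

**Lemma 4.** *Let $G\subset J$ be finite and nonempty, and put $n=\min(J\setminus G)$. If at most $m-2$ inversions $(a,b)$ have $a<n+m$, then $\max G<n+m$.*

*Proof.* Otherwise each of the $m-1$ elements $j\in J\cap[n,n+m)$ gives a different such inversion: $(n,j)$ if $j\in G$, and $(j,\max G)$ if $j\notin G$. ∎

Apply this to the gap set $G$ of $S$, which satisfies $\{1,\dots,m-1\}\subset G\subset J$. The generator $m$ contributes $g-m+1$ to $\operatorname{ewt}(S)$. The other generators, which lie in $J$, therefore contribute at most $m-2$. Every element of $S\cap J$ below $n+m$ is a generator. So Lemma 4 applies, and the first entry of every inversion is a generator. Therefore
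$$w(G)=\operatorname{ewt}(S)-(g-m+1)\le m-2.\tag{2}$$

Let $U_g\subset\mathbb A^{2g}$ be the set of tuples $\xi=(x_1,y_1,\dots,x_g,y_g)$ with distinct entries. Gluing $x_i$ to $y_i$ in $\mathbb P^1$ for each $i$ gives a $g$-nodal curve $C_\xi$, which we mark at $\infty$. For $f\in k[x]$, define the column vector
$$\delta f=\big(f(x_i)-f(y_i)\big)_{1\le i\le g}.$$
The regular functions on $C_\xi\setminus\{\infty\}$ are the polynomials with $\delta f=0$. Hence, for *any* choice of polynomials $f_j$ of degree $j$, the gaps of $S(C_\xi,\infty)$ are the pivots of $(\delta f_j)_{j\ge1}$.

Given a polynomial $P=x^m+\gamma_1x^{m-1}+\dots+\gamma_{m-1}x$, put
$$\Gamma=\{(x,y):P(x)=P(y),\ x\ne y\},\qquad X_g=U_g\cap\Gamma^g.$$
The variety $X_g$ has pure dimension $g$. On it, $\delta$ kills all powers of $P$, so the gaps are the pivots of $(\delta f_j)_{j\in J}$.

For any finite $G\subset J$, let $X(G)\subset X_{|G|}$ be the locus with gap set $G$. Say that $P$ *realizes* $G$ if $\gamma_1\neq0$ and $X(G)$ has dimension $|G|-w(G)$ at some point. The condition $\gamma_1\ne0$ will be used in §5.

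**Proposition 5.** *Let $G$ be finite, with $\{1,\dots,m-1\}\subset G\subset J$ and $w(G)\le m-2$. Then some $P$ realizes $G$.*

*Proof of (b), given Proposition 5.* Let $G$ be the gap set of $S$. By (2), some $P$ realizes $G$, say at $\xi\in X(G)$.

At each point of $U_g^S$, there is a unique monic polynomial of degree $m$, without constant term, that is killed by $\delta$. By Cramer's rule its coefficients define a morphism $U_g^S\to\mathbb A^{m-1}$. The fibre over $P$ is $X(G)$, so (2) gives
$$\dim_\xi U_g^S\le(m-1)+g-w(G)=2g-\operatorname{ewt}(S).$$

Take a chart $B$ as in §1, with a point $\eta$ representing $(C_\xi,\infty)$. The space $M_{0,2g+1}$ is the quotient of $U_g$ by the free action of the two-dimensional affine group. Hence
$$\dim_\eta\big(B^S\cap\{s=0\}\big)\le2g-2-\operatorname{ewt}(S)=(3g-2)-\operatorname{ewt}(S)-g.$$
By Lemmas 2 and 3, there is a point of $B^S$ at which the curve is smooth and $B^S$ has dimension $3g-2-\operatorname{ewt}(S)$. ∎

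It remains to prove Proposition 5. We construct $P$ directly when $m+1\notin G$, and then reduce to that case.

## 4. The case $m+1\notin G$

Write $g=|G|$ and $w=w(G)$. By Lemma 4,
$$G=\{1,\dots,m-1\}\cup\{m+c_1,\dots,m+c_h\},\qquad 2\le c_1<\dots<c_h\le m-1,$$
where $h\ge0$. Put $d_i=c_i-i\ge1$. Then $g=m-1+h$ and $w=\sum d_i$.

### The graph

Start with an edge from a vertex $0$ to a vertex $1$, called the *spine*. For each $i=1,\dots,h$, add a directed path from $1$ back to $0$ through $d_i$ new vertices. Together with the spine, it forms a cycle $K_i$.

So far we have used $2+w$ vertices, and **the hypothesis says exactly that $2+w\le m$**. Add $m-2-w$ further vertices, each joined to $0$ by a pendant edge. The resulting graph is connected and has $m$ vertices and $g$ edges. The $K_i$ form a basis of its cycle space. For the semigroups (1), it consists of $m-2$ triangles with a common edge.

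The vertices will be the roots of $P$, and the edges will give the nodes.

### Step 1: placing the vertices

Place the vertices $0,1$ at $0,1\in k$. For $i=1,\dots,h$ in turn, we place the new vertices of $K_i$ in $k$ and construct a functional on $k[x]$,
$$\ell_i(u)=\sum_{z\text{ vertex of }K_i}\lambda_{i,z}\,u(z),\qquad\text{all }\lambda_{i,z}\neq0.$$
It will kill $1$ and $x$, and it will satisfy:

$(*_i)$ The degrees of the nonzero polynomials killed by $\ell_1,\dots,\ell_i$ are all the nonnegative integers except $c_1,\dots,c_i$.

Let $V_i\subset V_i'$ be the spaces of polynomials killed by $\ell_1,\dots,\ell_{i-1}$ and having degree $<c_i$ and $\le c_i$, respectively. By $(*_{i-1})$, their dimensions are $d_i+1$ and $d_i+2$. Both contain $1$ and $x$, so the points $0,1$ impose independent conditions on both.

A general point imposes a nontrivial condition on any nonzero space of polynomials. So, for a general choice of the $d_i$ new vertices:

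- the $d_i+2$ vertices of $K_i$ impose independent conditions on $V_i'$;
- any $d_i+1$ of them impose independent conditions on $V_i$.

Thus there is a nonzero combination $\ell_i$ of evaluations at these vertices, unique up to scale, that kills $V_i$. All its coefficients are nonzero, and it does not kill $V_i'$. This gives $(*_i)$.

Place the pendant vertices at general points too. All choices being general, the $m$ vertices are distinct and have nonzero sum (for $m=2$ the sum is $1$). Put $P=\prod_z(x-z)$, the product over all vertices. Then $P(0)=0$ and $\gamma_1\ne0$.

### Step 2: labelling the edges

Write $z_e,z_e'$ for the initial and final vertices of an edge $e$, orienting the pendant edges arbitrarily. For a labelling $t=(t_e)\in\mathbb A^g$ of the edges, put
$$\ell_i^t(u)=\sum_{e\in K_i}t_e\big(u(z_e)-u(z_e')\big).$$
The coefficient of $u(z)$ is the difference between the labels of the two edges of $K_i$ at $z$. So, once the label of the spine is fixed, the labellings of the $i$th path correspond bijectively to the coefficient vectors on $K_i$ with sum zero.

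Since $\ell_i(1)=0$, there is a labelling $t^0$ with spine label $0$ and $\ell_i^{t^0}=\ell_i$ for all $i$. Adjacent edges of $K_i$ have different labels, because $\lambda_{i,z}\ne0$. In particular, the first and last labels of each path are nonzero. Rescale each $\ell_i$ by a general constant, and give the pendant edges general labels. Then *any two edges with a common vertex have different labels in $t^0$*.

### Step 3: a degenerate matrix

Consider the variety $Y$ with coordinates $\varepsilon$ and $(t_e,x_e,y_e)_e$, defined by
$$P(x_e)=P(y_e)=\varepsilon t_e\qquad\text{for every edge }e.$$
Let $\eta$ be its point $\varepsilon=0$, $t=t^0$, $x_e=z_e$, $y_e=z_e'$, and replace $Y$ by a small neighbourhood of $\eta$. Since $P$ has simple roots, $Y$ is smooth of dimension $g+1$. Its slice $\{\varepsilon=0\}$ is a neighbourhood of $t^0$ in the space of labellings, with $x_e=z_e$ and $y_e=z_e'$ throughout.

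Define a matrix $M$ on $Y$, with rows indexed by the edges, by
$$M_c=(x_e^c-y_e^c)_e,\qquad M_{m+c}=\big(t_e(x_e^c-y_e^c)\big)_e\qquad(1\le c\le m-1).$$
Let $Z$ be the locus where its pivot set is $G$. By Lemma 1, $Z$ is locally cut out by $w$ equations. We claim that
$$\eta\in Z\qquad\text{and}\qquad\dim_\eta\big(Z\cap\{\varepsilon=0\}\big)\le g-w.\tag{3}$$

When $\varepsilon=0$, a relation among the columns is a pair of polynomials $v,u$ of degree $<m$, each taken modulo constants, such that
$$v(z_e)-v(z_e')+t_e\big(u(z_e)-u(z_e')\big)=0\qquad\text{for every }e.$$
The graph is connected, so $u=0$ forces $v$ to be constant. Hence $1,\dots,m-1$ are pivots. Since $v$ can take arbitrary values at the $m$ vertices, a given $u$ admits a solution $v$ exactly when $\ell_i^t(u)=0$ for all $i$. Hence $m+c$ is a pivot exactly when no polynomial of degree $c$ is killed by all the $\ell_i^t$. By $(*_h)$, we have $\eta\in Z$.

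For the dimension bound, let $V_i^t$ be the space of polynomials of degree $<c_i$ killed by $\ell_1^t,\dots,\ell_{i-1}^t$. For $t$ near $t^0$, it has dimension $d_i+1$, and evaluation at the $d_i+2$ vertices of $K_i$ is injective on it. Indeed, these are maximal rank conditions that hold at $t^0$. So the coefficient vectors on $K_i$ that kill $V_i^t$ form a line.

If the pivot set at $t$ is $G$, the polynomials of degree $<c_i$ killed by *all* the $\ell_j^t$ also form a space of dimension $d_i+1$. That space must be $V_i^t$, so $\ell_i^t$ kills $V_i^t$. Thus, given the labels of the spine and of the earlier paths, the labels of the $i$th path lie on a line. Counting one parameter for the spine, one for each path, and one for each pendant edge, the dimension is at most
$$1+h+(m-2-w)=g-w.$$
This proves (3).

### Step 4: moving to $\varepsilon\neq0$

Near $\eta$, the $2g$ coordinates $x_e,y_e$ are distinct whenever $\varepsilon\neq0$. Indeed, two that differ at $\eta$ differ nearby. Two that agree at $\eta$ belong to different edges with a common vertex, so $P$ takes different values $\varepsilon t_e$ on them, by Step 2.

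Therefore, after shrinking $Y$, each slice $\{\varepsilon=\varepsilon_0\}$ with $\varepsilon_0\ne0$ is an open subset of $X_g$. On it,
$$M_c=\delta(x^c),\qquad M_{m+c}=\delta(x^cP/\varepsilon_0),$$
so $Z$ coincides there with $X(G)$. By (3) and Lemma 3 with $s=\varepsilon$, the locus $X(G)$ has dimension $g-w$ at some point. Thus $P$ realizes $G$.

## 5. Adding a node near infinity

For $j\in J$, let $j^+$ be the next element of $J$. For a finite nonempty set $G\subset J$, put
$$G^+=\{1\}\cup\{j^+:j\in G\}.$$
Then $|G^+|=|G|+1$ and $w(G^+)=w(G)$.

Suppose $G$ is as in Proposition 5 and $m+1\in G$. Then $G=G_0^+$, where $G_0=\{j\in J:j^+\in G\}$ again satisfies the hypotheses of the proposition. So Proposition 5 follows by induction on $|G|$ from §4 and the next lemma.

**Lemma 6.** *If $P$ realizes $G$, then $P$ realizes $G^+$.*

*Proof.* We first find a branch at infinity of the curve $\Gamma$, with coordinates $(\alpha,\beta)$, along which the ratios
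$$\rho_j=\frac{\alpha^j-\beta^j}{\alpha^{j^+}-\beta^{j^+}}\qquad(j\in J)$$
all tend to zero.

Write $m=qm'$, where $q$ is the largest power of $\operatorname{char}k$ dividing $m$, and $q=1$ in characteristic zero. Let $\zeta_0\in k^*$ have order $m'$. At $\zeta_0$, the polynomial $\zeta^m-1$ vanishes to order $q$. For $j\in J$, the polynomial $\zeta^j-1$ vanishes there to smaller order, since $m'\nmid j$ or $q\nmid j$. With $[j]=1+\zeta+\dots+\zeta^{j-1}$, it follows that
$$\operatorname{ord}_{\zeta_0}[j]<\operatorname{ord}_{\zeta_0}[m]\qquad(j\in J).\tag{4}$$
In particular $[m]$ vanishes at $\zeta_0$, and so $[m-1]=[m]-\zeta^{m-1}$ does not.

Substitute $\alpha=1/\tau$ and $\beta=\zeta/\tau$. The equation $(P(\alpha)-P(\beta))/(\alpha-\beta)=0$ becomes
$$[m]+\gamma_1[m-1]\tau+\dots+\gamma_{m-1}[1]\tau^{m-1}=0.$$
Since $\gamma_1\neq0$, this curve is smooth at $o=(\zeta_0,0)$, with local parameter $s=\zeta-\zeta_0$, and there $\tau$ is a unit times $[m]$. By (4), each function
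$$\rho_j=\tau^{\,j^+-j}\,[j]/[j^+]$$
is regular and vanishes at $o$, as desired.

Choose a neighbourhood $T$ of $o$ in this curve so small that $T\setminus\{o\}$ is an open subset of $\Gamma$ on which $s$ and the $\rho_j$ with $j\le\max G$ are regular and nowhere zero.

Now put $g=|G|$, and choose $\xi\in X(G)$ with $\dim_\xi X(G)=g-w(G)$. Let $Y$ be a small neighbourhood of $(\xi,o)$ in $X_g\times T$. Since $\alpha$ and $\beta$ have poles at $o$, adjoining the pair $(\alpha,\beta)$ identifies $Y\cap\{s\ne0\}$ with an open subset of $X_{g+1}$.

On $Y$, consider the matrix with $g$ rows, given by the $g$ old pairs, whose columns are
$$M_j=\delta\big(x^j-\rho_jx^{j^+}\big)\qquad(j\in J,\ j\le\max G).$$
Let $Z$ be the locus where its pivot set is $G$. On $\{s=0\}$ we have $M_j=\delta(x^j)$, so $Z$ coincides there with $X(G)$. By Lemmas 1 and 3, $Z$ has dimension $g+1-w(G)$ at some point with $s\neq0$.

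Where $s\ne0$, compute the gaps of the $(g+1)$-nodal curve using the polynomials
$$f_1=x,\qquad f_{j^+}=x^j-\rho_jx^{j^+},$$
which have degrees $1$ and $j^+$. By the definition of $\rho_j$, the resulting matrix, with the new pair in the first row, is
$$\begin{pmatrix}\alpha-\beta&0\\ *&M\end{pmatrix}.$$
Its pivot set is $G^+$ exactly when that of $M$ is $G$. So $Z$ coincides with $X(G^+)$ where $s\ne0$. Hence $X(G^+)$ has dimension $g+1-w(G)=|G^+|-w(G^+)$ at some point. ∎

This completes the proof of Proposition 5, and of the Theorem.
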